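\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Type II singularities of the curve diffusion flow]{On Type II singularities of the surface diffusion flow for closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
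We prove that the surface diffusion flow for closed planar curves admits Type II singularities.
For every integer $k\ge2$ we construct solutions whose curvature blows up like $(T-t)^{-(k+1)/(3k+5)}$, whose blow-up limit is a translating soliton, and whose final shape is close to any prescribed curve with a cusp of order $k$.
As an application we find such singularities in every class of rotationally symmetric multiply winding curves, with almost minimal isoperimetric ratio.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Every global solution of the surface diffusion flow for closed curves, also called the curve diffusion flow, converges to a possibly multiply covered circle \cite{Chou,Wheeler20,Miura}.
Much less is known about the solutions that break down in finite time.
In this paper we first show that the breakdown can be faster than scaling predicts, and we describe the resulting singularities.
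We then apply the construction to the symmetric multiply winding curves studied by Miura and Okabe \cite{MO}.

\subsection{Type II singularities}

The flow, which goes back to Mullins \cite{Mullins}, is the equation
\begin{equation}\label{CDF}\tag{CDF}
\partial_t\gamma\cdot\nu=-\partial_s^2\kappa
\end{equation}
for a family of immersed curves $\gamma:\mathbb{S}^1\times[0,T)\to\R^2$ with arclength $s$, unit normal $\nu$ and curvature $\kappa$.
It decreases the length $\mathcal L$ and preserves the signed area $\mathcal A$.
The maximal time $T$ can be finite \cite{Polden,Chou,EI}, and in that case $\int\kappa^2ds$ is unbounded \cite{DKS,Chou}.
Following Chou \cite{Chou} (see also \cite{Wheeler20}), a singularity is of \emph{Type I} if it obeys the scale-invariant bound
\begin{equation}\label{eq:typeI}
\int_{\gamma(t)}\kappa^2\,ds\le C(T-t)^{-1/4},
\end{equation}
and of \emph{Type II} otherwise.

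The blow-up proofs just cited argue by contradiction, and do not determine the type.
Self-shrinkers, such as the lemniscate of Bernoulli \cite{EGMWW}, are of Type I, and the pinch-off of surfaces recently constructed by Wheeler \cite{Wheeler26} also occurs at the self-similar rate.
On the other hand, Ogden and Warren \cite{OW} discovered a translating solution of \eqref{CDF}, the \emph{grim raindrop}.
The analogy with the curve shortening flow suggests that it could model a Type II singularity.
As far as we know, it has been open whether \eqref{CDF} has any Type II singularity, and whether a translator can arise as a blow-up limit.

We answer both questions affirmatively.
The singularities that we find are cusps in the following sense.

\begin{definition}[Cusp of order $k$]\label{def:cusp}
Let $k\ge2$ be an integer.
A smooth immersed arc $\sigma:[0,1]\to\R^2$ \emph{closes up in a cusp of order $k$} if the following holds after a rigid motion.
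We have $\sigma(0)=\sigma(1)=0$, the initial and the final part of $\sigma$ are the graphs of smooth functions $f_+$ and $f_-$ over an interval $0\le x<\delta$, and
\[
f_\pm'(0)=0,\qquad f_+(x)-f_-(x)=bx^k+O(x^{k+1})\quad\text{with } b\ne0.
\]
\end{definition}

Our main theorem requires no symmetry or convexity, and no smallness of $\sigma$.
We keep the name grim raindrop for the translator $\gamma_*$ described in Section~\ref{section:3}.

\begin{theorem}\label{thm:main}
Let $\sigma$ close up in a cusp of order $k\ge2$, let $\varepsilon>0$, and put
\[
\beta_k:=\frac{k+1}{3k+5}\in\Big(\frac14,\frac13\Big).
\]
Then there is a smooth solution $\gamma:\mathbb{S}^1\times[0,T)\to\R^2$ of \eqref{CDF} with $T<\infty$ and the following properties as $t\uparrow T$.
\begin{enumerate}
\item[(i)] Both $(T-t)^{\beta_k}\max|\kappa|$ and $(T-t)^{\beta_k}\int\kappa^2ds$ converge to positive finite limits. In particular, the singularity is of Type II.
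\item[(ii)] There are points $p(t)\in\R^2$ such that $(T-t)^{-\beta_k}(\gamma(t)-p(t))$ converges locally smoothly to a curve similar to the grim raindrop.
\item[(iii)] The curves $\gamma(t)$ converge in the Hausdorff distance, and smoothly away from the cusp, to an arc $\tilde\sigma$ with $\|\tilde\sigma-\sigma\|_{C^3}<\varepsilon$.
The ends of $\tilde\sigma$ are graphs of functions $f_\pm(x)+O(x^{k+1})$.
Moreover, $\mathcal L(\gamma(t))\to\mathcal L(\tilde\sigma)$, and $\int|\kappa|\,ds$ stays bounded.
\end{enumerate}
\end{theorem}

The exponents $\beta_k=\frac3{11},\frac27,\frac5{17},\dots$ increase to $\frac13$.
This value is the exact limit for solutions of bounded total curvature and nonzero area, as the following elementary estimate shows.

\begin{proposition}\label{prop:third}
Let $\gamma$ be a solution of \eqref{CDF} on $[0,T)$ with $T<\infty$, $\mathcal A\neq0$ and $\sup_t\int|\kappa|\,ds<\infty$.
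Then $\int_0^T\max|\kappa|^3\,dt<\infty$.
In particular, a lower bound $\max|\kappa|\ge c(T-t)^{-\beta}$ with $c>0$ is possible only if $\beta<\frac13$.
\end{proposition}

The mechanism behind Theorem~\ref{thm:main} is a balance of area.
Extend the two arms of the cusp beyond it by a distance $\xi$, and join them there by a raindrop of size $r$.
The raindrop runs towards the cusp with speed $r^{-3}$ and collects the signed area between the arms.
It disappears exactly at the cusp if its own area, of order $r^2$, cancels the remaining area, of order $\xi^{k+1}$.
Hence $\dot\xi\sim-\xi^{-3(k+1)/2}$, which gives $\xi\sim(T-t)^{2/(3k+5)}$ and $r\sim(T-t)^{\beta_k}$.
For arms at constant distance ($k=0$), a balance of this kind gives the $t^{2/5}$ retraction law for solid films, cf.\ \cite{WVMD}.

The closest results for second order flows are the cusps and degenerate neckpinches of Angenent and Vel\'azquez \cite{AV95,AV97}, where a translator is likewise matched to an outer solution; see \cite{SS} for a recent Type II construction in Lagrangian mean curvature flow.
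In the present problem there is no maximum principle.
In addition, the raindrop is not explicit and its linearized operator is not self-adjoint, so that we cannot exclude unstable or purely imaginary eigenvalues, or Jordan blocks.

We organize the proof so that this spectral information is not needed.
Only two facts about the raindrop enter: its area is not zero, and the kernel of its linearized operator is at most one-dimensional.
They suffice to build an approximate solution whose error vanishes to infinite order.
We then invert the linearized flow with the loss of a \emph{fixed} power of the distance to the singularity.
All nondecaying modes are treated at once by the formal normal form of an irregular singular linear system.
The use of a very accurate approximate solution to absorb such a loss is familiar from \cite{KST}, and the splitting into an inner and an outer problem from \cite{DPW}.

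\subsection{Multiply winding curves}

Let $A_{n,m}$ be the class of immersed closed curves $\gamma:\R/\Z\to\R^2$ of rotation number $n$ such that $\gamma(x+1/m)=R_{2\pi i/m}\gamma(x)$ for some integer $i$, where $R_\vartheta$ is the rotation through $\vartheta$.
Put $I=\mathcal L^2/(4\pi\mathcal A)$ if $\mathcal A>0$, and $I=\infty$ otherwise.
Miura and Okabe \cite{MO} proved that $\inf_{A_{n,m}}I=i_{n,m}$, where $i_{n,m}\in\{1,\dots,m\}$ is congruent to $n$ modulo $m$.
For $1\le n\le m$, they deduced global existence when $I$ is almost minimal and the oscillation of curvature is small, extending Wheeler's result \cite{Wheeler13} for $n=1$.
Without the second condition, all of our blow-up rates occur.

\begin{corollary}\label{cor:sym}
Let $n\in\Z$, $m\ge1$, $k\ge2$ and $\varepsilon>0$.
There is a smooth $\gamma_0\in A_{n,m}$ with $I(\gamma_0)<i_{n,m}+\varepsilon$ whose flow has a Type II singularity satisfying {\rm(i)} and {\rm(ii)} of Theorem~\ref{thm:main}.
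\end{corollary}

Our solutions are not embedded, because the raindrop crosses itself.
Thus they do not decide Giga's conjecture that a solution which stays embedded is global (see \cite{Wheeler20}).
We make no claim about their stability.

Section~\ref{section:2} fixes notation and recalls the tools we use, and Section~\ref{section:3} studies the raindrop.
The approximate solution is built in Section~\ref{section:4}, and the linearized flow is inverted in Section~\ref{section:5}.
The results above are proved in Section~\ref{section:6}.

\section{Preliminaries}\label{section:2}

We write $\nu=R_{\pi/2}\partial_s\gamma$ and $\kappa=\partial_s^2\gamma\cdot\nu$.
For an arbitrary family of immersed curves, set
\[
\cE(\gamma):=\partial_t\gamma\cdot\nu+\partial_s^2\kappa,\qquad D_t:=\partial_t-(\partial_t\gamma\cdot\partial_s\gamma)\,\partial_s .
\]
Both are invariant under time-dependent reparametrizations, which we use freely.
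Under the variation $\delta\gamma=w\nu$ we have $\delta\kappa=\partial_s^2w+\kappa^2w$, $\delta\partial_s=\kappa w\,\partial_s$ and $\delta\nu=-(\partial_sw)\partial_s\gamma$.
Hence the linearization of $\cE$ at $\gamma$ is
\begin{equation}\label{eq:lin}
\cP_\gamma w=D_tw+\partial_s\big[\partial_s(\partial_s^2w+\kappa^2w)+\kappa(\partial_s\kappa)w\big]+\kappa(\partial_s^2\kappa)w .
\end{equation}

We use local well-posedness of \eqref{CDF} \cite{EMS} and the standard $L^p$ and Schauder theory of parabolic equations \cite{Solonnikov}, in particular the following interior estimate.
Let $Q_\rho=(-\rho,\rho)\times(-\rho^4,0)$.
Suppose that $\partial_tw+\sum_{i\le4}a_i\partial_x^iw=f$ in $Q_2$, where the $a_i$ are bounded and $a_4$ is uniformly close to a positive constant.
Then
\begin{equation}\label{eq:interior}
\|\partial_tw\|_{L^6(Q_1)}+\|\partial_x^4w\|_{L^6(Q_1)}+\sum_{i\le3}\sup_{Q_1}|\partial_x^iw|\le C\big(\|w\|_{L^2(Q_2)}+\|f\|_{L^6(Q_2)}\big).
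\end{equation}

We also use maximal regularity \cite{deSimon}.
If $L$ generates an exponentially stable analytic semigroup on a Hilbert space, then the solution of $Y'=LY+F$ on $(0,\infty)$ with $Y(0)=0$ satisfies $\|Y'\|_{L^2}+\|LY\|_{L^2}\le C\|F\|_{L^2}$.

The last tool is the following purely formal result; see \cite{Turrittin} or \cite[\S19]{Wasow}.

\begin{theorem}[Hukuhara--Turrittin]\label{thm:HT}
Let $A(\eta)$ be a square matrix of formal Laurent series in $\eta$.
There are an integer $p\ge1$, an invertible matrix $\Psi$ of formal Laurent series in $\eta^{1/p}$, a diagonal matrix $Q$ of polynomials in $\eta^{-1/p}$, and a constant matrix $C_0$ commuting with $Q$, such that
\[
\partial_\eta\Psi+\Psi\,(\partial_\eta Q+\eta^{-1}C_0)=A\Psi .
\]
\end{theorem}

\section{The grim raindrop}\label{section:3}

A curve with arclength parameter $z$ and tangent angle $\theta$ translates with velocity $e_1$ under \eqref{CDF} exactly when $\theta'''=\sin\theta$.
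The existence of a nontrivial properly immersed translator is due to Ogden and Warren \cite{OW}.
We include a short shooting argument, since we need the additional properties below.

\begin{lemma}\label{lem:profile}
There is a solution $\theta:\R\to\R$ of $\theta'''=\sin\theta$ such that $\theta(-z)=\pi-\theta(z)$, $\theta'(0)<0$, and $|\theta(z)|<\pi/2$ for $z>0$.
As $z\to+\infty$, the function $\theta$ and all its derivatives are $O(e^{-z/3})$.
Moreover,
\[
\mathfrak a:=\int_\R\theta''\cos\theta\,dz>0 .
\]
\end{lemma}

\begin{proof}
For $a>0$, solve the equation with $(\theta,\theta',\theta'')(0)=(\pi/2,-a,0)$.
The symmetry follows from uniqueness.
The function $\mathcal H=\theta'\theta''+\cos\theta$ satisfies $\mathcal H(0)=0$ and $\mathcal H'=(\theta'')^2$, so it is positive for $z>0$.
Thus $\theta'\ne0$ whenever $z>0$ and $\theta=\pm\pi/2$.
It follows that the two sets of those $a$ for which $\theta|_{(0,\infty)}$ first leaves $(-\pi/2,\pi/2)$ through $\pi/2$, respectively through $-\pi/2$, are open and disjoint.

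Both sets are nonempty, by the estimate $|\theta-\pi/2+az|\le z^3/6$.
Indeed, if $a<1/12$, then $\sin\theta\ge1/2$ on $[0,1]$, and so $\theta(1)>\pi/2$.
If $a\ge4$, then $\theta<\pi/2$ on $(0,1]$ and $\theta(1)<-\pi/2$.
Hence there is $a>0$ for which $|\theta|<\pi/2$ on $(0,\infty)$.

For this solution $\theta$ and $\theta'''$ are bounded, and so are all derivatives of $\theta$ by interpolation.
Then $\mathcal H$ is bounded and $\theta''\in L^2$.
Consequently $\theta''$ and $\theta'''=\sin\theta$ tend to zero as $z\to+\infty$, and so do $\theta$ and $\theta'$.
The zero solution is a hyperbolic equilibrium whose stable eigenvalues have real part $-1/2$.
This gives the exponential decay.

Finally, integrating $\theta''$, $\mathcal H'$ and $(\theta\theta''-\frac12(\theta')^2)'=\theta\sin\theta$, we obtain
\[
\int_0^\infty\theta''dz=a,\qquad\int_0^\infty(\theta'')^2dz=1,\qquad\int_0^\infty\theta\sin\theta\,dz=\frac{a^2}2 .
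\]
For $|\theta|\le\pi/2$ we have $(1-\cos\theta)^2\le\sin^2\theta\le\theta\sin\theta$.
By the Cauchy--Schwarz inequality,
\[
\frac{\mathfrak a}2=a-\int_0^\infty\theta''(1-\cos\theta)\,dz\ge a-\frac a{\sqrt2}>0. \qedhere
\]
\end{proof}

We fix this $\theta$ and define the raindrop by
\[
\gamma_*(z)=(x_*(z),y_*(z)):=\int_0^z(\cos\theta,\sin\theta)\,dz'.
\]
Its normal and curvature are denoted by $\nu_*$ and $\kappa_*=\theta'$.
Note that $y_*=\theta''$, so both ends are asymptotic to the positive $x$-axis and $\mathfrak a=\int_{\gamma_*}y\,dx$.
In the moving frame, the operator \eqref{eq:lin} of the translating solution is $\partial_t-L_0$, where
\[
L_0\varphi:=-\big[(\varphi''+\kappa_*^2\varphi)'+\kappa_*\kappa_*'\varphi-\varphi\cos\theta\big]'.
\]

Let $\langle z\rangle=\sqrt{1+z^2}$ and $H_\mu=L^2(\R,e^{2\mu\langle z\rangle}dz)$.
We write $H=H_{1/8}$, and $D$ for the space of functions whose derivatives up to order four are in $H$.
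Let $\cS$ be the Fr\'echet space of smooth functions all of whose derivatives lie in $H_\mu$ for every $\mu<1/4$.
It is closed under multiplication by polynomials.

\begin{lemma}\label{lem:L0}
The operator $L_0:D\subset H\to H$ has the following properties.
\begin{enumerate}
\item[(a)] It generates an analytic semigroup, and its spectrum in $\{\re\lambda>-1/16\}$ consists of isolated eigenvalues of finite algebraic multiplicity.
If $\re\lambda>-1/16$, $\varphi\in D$ and $(L_0-\lambda)\varphi\in\cS$, then $\varphi\in\cS$.
\item[(b)] For every $f\in\cS$ with $\int f\,dz=0$ there is $\varphi\in\cS$ with $L_0\varphi=f$.
\item[(c)] The function $\varphi_*:=\gamma_*\cdot\nu_*\in\cS$ satisfies $L_0\varphi_*=3\sin\theta$ and $\int\varphi_*dz=2\mathfrak a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $1/8\le\mu<1/4$.
On $H_\mu$, the operator $L_0$ is conjugate to $-\partial_z^4$ plus lower order terms with bounded coefficients on $L^2$.
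Hence it generates an analytic semigroup.
Put $\psi=e^{\mu\langle z\rangle}\varphi$.
Since $\kappa_*$ decays and $\cos\theta\to\pm1$ as $z\to\pm\infty$, integration by parts gives
\[
\re\langle L_0\varphi,\varphi\rangle_{H_\mu}=\int_\R\Big(-|\psi''|^2+(6\mu^2+c_1)|\psi'|^2-(\mu^4+\mu+c_0)|\psi|^2\Big)dz,
\]
where $c_0,c_1$ are bounded and tend to zero at infinity.
We have $6\mu^2\|\psi'\|_2^2\le\frac12\|\psi''\|_2^2+18\mu^4\|\psi\|_2^2$ and $17\mu^4<\mu/3$.
Therefore, if $K$ is a large multiple of the indicator function of a large interval, interpolation yields
\[
\re\langle(L_0-K)\varphi,\varphi\rangle_{H_\mu}\le-\tfrac\mu2\|\varphi\|_{H_\mu}^2 .
\]
So $L_0-K-\lambda$ is invertible on $H_\mu$ for $\re\lambda>-1/16$.
As $K$ is relatively compact, $L_0-\lambda$ is Fredholm of index zero there, and the analytic Fredholm theorem gives the claim on the spectrum.

For the last assertion, choose $K$ that works for both $1/8$ and $\mu$.
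Then $(L_0-K-\lambda)\varphi\in H_\mu$, so the derivatives of $\varphi$ up to order four lie in $H_\mu$.
The higher derivatives are controlled by differentiating the equation.

(b) The range of $L_0$ is contained in $\{\int f=0\}$, and the index is zero.
By (a), it thus suffices to show that $\dim\ker L_0\le1$.
Let $\varphi\in\ker L_0$ be real.
The bracket in the definition of $L_0$ is constant and decays, so it vanishes.
Choose $\alpha$ with $\alpha'=\kappa_*\varphi$ such that $\psi:=\varphi'+\kappa_*\alpha$ vanishes at $0$; this is possible because $\kappa_*(0)\ne0$.
Using $\kappa_*''=\sin\theta$ we find $\psi''=\varphi\cos\theta+\alpha\sin\theta$, and hence
\begin{equation}\label{eq:coop}
\psi'''=\psi\cos\theta,\qquad\psi(0)=0,\qquad\psi(\pm\infty)=0 .
\end{equation}

Since $\cos\theta$ is odd, the even and the odd part of $\psi$ also satisfy \eqref{eq:coop}.
Their Cauchy data at $0$ have the form $(0,0,c)$ and $(0,c',0)$.
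But $\cos\theta>0$ on $(0,\infty)$, so a solution with nonnegative and nonzero Cauchy data grows at least linearly.
Thus $\psi=0$.
Now $(\varphi\nu_*+\alpha\gamma_*')'=\psi\nu_*=0$, so $\varphi=e\cdot\nu_*$ for a constant vector $e$.
The decay of $\varphi$ forces $e$ to be parallel to $e_1$.

(c) With $\alpha=\gamma_*\cdot\gamma_*'$ we have $\varphi_*'=-\kappa_*\alpha$ and $\alpha'=1+\kappa_*\varphi_*$.
The bracket in $L_0\varphi_*$ therefore equals $-2\kappa_*'-\alpha\sin\theta-\varphi_*\cos\theta=-3y_*$.
Also $\int\varphi_*dz=\int_{\gamma_*}(y\,dx-x\,dy)=2\mathfrak a$.
\end{proof}

\section{The approximate solution}\label{section:4}

Fix $\sigma$ as in Theorem~\ref{thm:main}.
A reflection in the $x$-axis changes the sign of $b$.
A dilation changes its size, because $k\ge2$.
We may therefore assume that
\begin{equation}\label{eq:b}
b=(-1)^{k+1}(k+1)\,\mathfrak a .
\end{equation}
By Lemma~\ref{lem:outer-sol} there is a smooth solution $\Gamma:(\R/2\Z)\times[-\delta,0]\to\R^2$ of \eqref{CDF} such that $\Gamma(0,0)=\Gamma(1,0)=0$ and $\Gamma(\cdot,0)|_{[0,1]}$ is as close to $\sigma$ in $C^3$ as we wish.
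Near the parameter values $0$ and $1$, it is given by graphs $u_+(x,t)$ and $u_-(x,t)$, defined for small $x$ of either sign, with $u_\pm(x,0)=f_\pm(x)+O(x^{k+1})$.
We put $g:=u_+-u_-$, so that
\begin{equation}\label{eq:g}
g(x,t)=x^kg_1(x)+t\,g_2(x,t),\qquad g_1(0)=b,
\end{equation}
with smooth $g_1,g_2$.
From now on the singular time is $t=0$.

\subsection{The ansatz}

We use a small parameter $\eta>0$ in place of the time.
Given a smooth function $\omega(\eta)$ with $\omega(0)=1$, set
\begin{equation}\label{eq:scales}
r:=\eta^{k+1},\qquad X(z,\eta):=-\eta^2+rx_*(z),\qquad t:=-2\int_0^\eta\rho^{3k+4}\omega(\rho)\,d\rho .
\end{equation}
Then $r^3\partial_t=-(2\omega\eta)^{-1}\partial_\eta$.

Let $\Omega=\{(z,\eta):0\le\eta\le\eta_*,\ \sqrt\eta\,|z|\le4\}$, where $\eta_*$ is decreased whenever necessary.
We denote by $\cT$ the algebra of smooth functions on $\Omega$ each of whose derivatives is bounded by a polynomial in $|z|$.
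We denote by $\cD$ the ideal of those functions each of whose derivatives is $O(e^{-\mu|z|})$ for all $\mu<1/4$.
The Taylor coefficients at $\eta=0$ of an element of $\cD$ lie in $\cS$.
The element belongs to $\eta^j\cD$ exactly when the first $j$ of them vanish.

Fix smooth cutoffs $\chi$ and $\zeta$ with $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, $\zeta=1$ on $[-1,1]$, and $\zeta=0$ outside $(-2,2)$.
Let $\zeta_\eta(z)=\zeta(\sqrt\eta\,z)$.
Then $\zeta_\eta\in\cT$, and $1-\zeta_\eta$ vanishes to infinite order at $\eta=0$.
Given $v\in\eta\cD$, we define
\begin{equation}\label{eq:ansatz}
\hg:=Xe_1+u\,e_2+rh,\qquad u:=(u_-+\chi(z)g)(X,t),\qquad h:=\zeta_\eta\,(y_*e_2+v\nu_*).
\end{equation}
For $\pm z\ge2\eta^{-1/2}$, this is the graph of $u_\pm$.
We may therefore complete it to a closed curve $\hg(t)$ by the arc of $\Gamma(t)$ that runs from the graph of $u_+$ through the parameter interval $[0,1]$ to the graph of $u_-$.
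We call $\{|z|\le4\eta^{-1/2}\}$ the \emph{tip zone}.
There $X=-\eta^2(1+O(\eta^{1/2}))$.

Write $u_x=(\partial_xu_-+\chi\partial_xg)(X,t)$, and define $u_t$ in the same way.
Then
\begin{equation}\label{eq:data}
\begin{aligned}
r^{-1}\partial_z\hg&=(e_1+u_xe_2)\cos\theta+\chi'r^{-1}g(X,t)\,e_2+\partial_zh,\\
r^3\partial_t\hg&=\frac1\omega\Big(1-\frac{k+1}2\eta^{k-1}x_*\Big)(e_1+u_xe_2)+r^3u_te_2-\frac{\eta^{k-1}}{2\omega}\big((k+1)h+\eta\partial_\eta h\big).
\end{aligned}
\end{equation}
By \eqref{eq:g} we have $r^{-1}g(X,t)\in\eta^{k-1}\cT$.
Also $u_x=O(\eta^2)$ on $\Omega$.
Hence the pair $\Phi:=(r^{-1}\partial_z\hg,\ r^3\partial_t\hg)$ has the following properties.
\begin{enumerate}
\item[($\Phi$1)] $\Phi\in\cT$, and $\Phi-(\gamma_*',e_1)$ is $O(\eta^{1/2})$ uniformly on $\Omega$, together with each of its $z$-derivatives.
\item[($\Phi$2)] On $\{\pm z\ge1\}$, the difference between $\Phi$ and the corresponding pair for the exact solution $(X,u_\pm(X,t))$ is the restriction of an element of $\cD$.
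\end{enumerate}
The rescaled error $e:=r^3\cE(\hg)$ is a fixed smooth function of $\Phi$ and its $z$-derivatives.
This function vanishes on exact solutions, including the translating raindrop.
So ($\Phi$1), ($\Phi$2) and the mean value formula show that $e\in\eta\cD$.
Moreover, $e=0$ for $|z|\ge2\eta^{-1/2}$.

\subsection{Correction to all orders}

\begin{proposition}\label{prop:approx}
One can choose $v$ and $\omega$ so that $e\in\eta^j\cD$ for every $j$.
\end{proposition}

\begin{proof}
We improve the error and the balance of area simultaneously.

\emph{Step 1: The area defect.}
Let $\mathcal C(t)$ be the subarc of $\hg(t)$ that contains the tip zone and whose endpoints are the points with $x=0$ on the two graphs.
Let $J_\pm(t)$ be the values of $\partial_s\kappa$ at these points, and set
\[
\Delta(\eta):=r^{-2}\Big(\int_{\mathcal C(t)}y\,dx+\int_0^t(J_+-J_-)\,dt'\Big).
\]
The endpoints have fixed abscissa, so $\frac d{dt}\int_{\mathcal C}y\,dx=\int_{\mathcal C}\partial_t\hg\cdot\nu\,ds$.
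Therefore $\frac d{dt}(r^2\Delta)=\int\cE(\hg)\,ds$, that is,
\begin{equation}\label{eq:balance}
\int e\,|r^{-1}\partial_z\hg|\,dz=-\frac{\eta^{k-1}}{2\omega}\big(\eta\Delta'+2(k+1)\Delta\big).
\end{equation}
The form $u_-(X,t)\,dX$ integrates to zero along $\mathcal C$.
Writing $h=(h_1,h_2)$, we thus obtain
\begin{align*}
\Delta={}&r^{-2}\int_{-\eta^2}^0g(x,t)\,dx+\int\big(h_2\cos\theta+h_2\partial_zh_1-h_1r^{-1}\partial_zu\big)dz\\
&+\int(\chi-1_{\{z>0\}})\,r^{-1}g(X,t)\cos\theta\,dz+r^{-2}\int_0^t(J_+-J_-)\,dt' .
\end{align*}
By \eqref{eq:g} and \eqref{eq:scales}, every term is smooth in $\eta$ up to $\eta=0$.
At $\eta=0$, the first term is $-\mathfrak a$ by \eqref{eq:b}, the second is $\mathfrak a$, and the others vanish.
Hence $\Delta(0)=0$.

\emph{Step 2: The effect of a correction.}
Let $j\ge1$, $\varphi\in\cS$ and $c\in\R$, and replace $(v,\omega)$ by $(v+\eta^j\varphi,\ \omega+c\eta^j)$.
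This changes $t$ by $O(\eta^{3k+5+j})$.
Since $k\ge2$, we see from \eqref{eq:data} that $\Phi$ changes by $\eta^j((\varphi\nu_*)',-ce_1)$ modulo $\eta^{j+1}\cT$.
Consequently $e$ and $\Delta$ change, up to terms of order $\eta^{j+1}$, by
\begin{equation}\label{eq:change}
\eta^j(c\sin\theta-L_0\varphi)\qquad\text{and}\qquad\eta^j\int\big(\varphi\cos^2\theta-y_*(\varphi\sin\theta)'\big)dz=\eta^j\int\varphi\,dz .
\end{equation}

\emph{Step 3: Induction.}
Suppose that $e=\eta^je_j+O(\eta^{j+1})$ and $\Delta=\eta^j\Delta_j+O(\eta^{j+1})$.
This holds for $j=1$ with $v=0$ and $\omega=1$.
The right-hand side of \eqref{eq:balance} is $O(\eta^{j+1})$, so $\int e_j\,dz=0$.
By Lemma~\ref{lem:L0}(b), there is $\varphi_0\in\cS$ with $L_0\varphi_0=e_j$.
Take
\[
\varphi=\varphi_0+\lambda\varphi_*,\qquad c=3\lambda,\qquad\lambda=-\frac1{2\mathfrak a}\Big(\Delta_j+\int\varphi_0\,dz\Big).
\]
By \eqref{eq:change} and Lemma~\ref{lem:L0}(c), this correction removes both $e_j$ and $\Delta_j$.

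We obtain formal series for $v$ and $\omega$.
Borel's lemma provides smooth functions of $\eta$, with values in $\cS$ and in $\R$, which have these Taylor series.
For this choice all Taylor coefficients of $e$ vanish.
\end{proof}

From now on $\hg$ denotes the family given by Proposition~\ref{prop:approx}.

\section{The linearized flow}\label{section:5}

We measure the distance to the singularity by a weight $d$.
On $\Gamma$, with parameter $p\in\R/2\Z$, we put
\[
d:=\operatorname{dist}(p,\{0,1\})+|t|^{1/4}.
\]
On $\hg$ we use the same weight outside the tip zone, and $d:=\eta^2$ in the tip zone.
Since $|t|^{1/4}=O(\eta^{11/4})$, the weights at the point $z$ of the tip zone and at the points $(X,u_\pm(X,t))$ of $\Gamma$ are comparable.

For functions on $\hg(t)$ or $\Gamma(t)$, $t_0<t<0$, we write
\[
|w|_3:=\sum_{i\le3}|\partial_s^iw|,\qquad|w|_4:=|w|_3+|\partial_s^4w|+|D_tw|,
\]
and define
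\[
\|f\|_N:=\|d^{-N}f\|_{L^6(ds\,dt)},\qquad\nn{w}_N:=\sup d^{-N}|w|_3+\big\||w|_4\big\|_N .
\]
The goal of this section is the following statement.
The essential point is that the loss $M$ does not depend on $N$.

\begin{proposition}\label{prop:linear}
There is $M>0$ with the following property.
For every sufficiently large integer $N$ there is $C_N$ such that, for all $t_0<0$ sufficiently close to $0$, there is a linear map $\mathcal G$ with
\[
\cP_{\hg}\,\mathcal Gf=f\quad\text{for } t_0<t<0,\qquad\nn{\mathcal Gf}_{N-M}\le C_N\|f\|_N .
\]
\end{proposition}

No initial value is prescribed for $\mathcal Gf$.
This freedom is used to remove the growing modes.

\subsection{The inner problem}

In the tip zone we use the time variable $\tau:=\frac2{k-1}\eta^{1-k}$.
Then $\partial_\tau=-\frac12\eta^k\partial_\eta=\omega r^4\partial_t$, and \eqref{eq:lin} takes the form
\[
\omega r^4\cP_{\hg}=\partial_\tau-L(\eta),\qquad L(\eta)=\sum_{i\le4}a_i(z,\eta)\partial_z^i .
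\]
The $a_i$ are fixed smooth functions of $\omega$, $\Phi$ and the $z$-derivatives of $\Phi$.
By ($\Phi$1), we have $a_i\in\cT$ and $L(0)=L_0$, and the coefficients of $L(\eta)-L_0$ are $O(\eta^{1/2})$ uniformly on $\Omega$.
We extend $L$ to the whole line by
\[
\tilde L:=L_0+\zeta(\sqrt\eta\,z/2)\,(L(\eta)-L_0).
\]
Then $\tilde L=L$ for $|z|\le2\eta^{-1/2}$, and $\|\tilde L-L_0\|_{D\to H}=O(\eta^{1/2})$.
Let $\sum_j\eta^jL_j$ be the Taylor series of $L$.
Each $L_j$ maps $\cS$ into itself, and for $\varphi\in\cS$ and every $J$ we have
\begin{equation}\label{eq:Lexp}
\Big\|\tilde L\varphi-\sum_{j<J}\eta^jL_j\varphi\Big\|_H=O(\eta^J).
\end{equation}

\begin{lemma}\label{lem:inner}
There is $m_1>0$ with the following property.
If $a$ is sufficiently large, and $\tau_1$ is sufficiently large depending on $a$, then there is a linear map $F\mapsto W$ such that $\partial_\tau W-\tilde LW=F$ on $(\tau_1,\infty)$ and
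\[
\|\tau^{a-m_1}W\|_{L^2(\tau_1,\infty;D)}\le C\|\tau^aF\|_{L^2(\tau_1,\infty;H)} .
\]
\end{lemma}

\begin{proof}
We work with complex-valued functions and take real parts at the end.
By Lemma~\ref{lem:L0}(a) and sectoriality, $L_0$ has finitely many eigenvalues with $\re\lambda\ge0$.
Let $P$ be the corresponding spectral projection.
Its range $E$ is finite-dimensional and contained in $\cS$, and the semigroup is exponentially stable on $\ker P$.

\emph{Step 1: A formal invariant bundle.}
We look for formal series $U=\sum\eta^jU_j$ and $A=\sum\eta^jA_j$, with linear maps $U_j:E\to\cS$ and $A_j:E\to E$, such that
\begin{equation}\label{eq:bundle}
\partial_\tau U+UA=\Big(\sum_j\eta^jL_j\Big)U,\qquad PU=\mathrm{id}_E .
\end{equation}
Let $U_0$ be the inclusion and $A_0=L_0|_E$.
The operator $\partial_\tau$ raises the order in $\eta$ by $k-1\ge1$.
So at order $j\ge1$ the equation reads
\[
L_0U_j-U_jA_0=A_j+G_j,
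\]
where $G_j:E\to\cS$ is determined by the previous terms.
We set $A_j=-PG_j$.
In a basis of $E$ in which $A_0$ is triangular, the remaining equation is solved column by column, by inverting $L_0-\lambda$ on $\ker P$ for the eigenvalues $\lambda$ of $A_0$.
The columns lie in $\cS$ by Lemma~\ref{lem:L0}(a).

\emph{Step 2: Normal form.}
Apply Theorem~\ref{thm:HT} to $-2\eta^{-k}A$.
In terms of $\tau$, we obtain
\begin{equation}\label{eq:normal}
\partial_\tau\Psi+\Psi B=A\Psi,\qquad B:=\partial_\tau Q+\tau^{-1}C_1,
\end{equation}
with a constant matrix $C_1$ commuting with $Q$.
Thus $B$ splits into blocks $q(\tau)+\tau^{-1}C_1$, where each scalar function $q$ is a finite, possibly empty, sum of multiples of powers $\tau^\beta$ with $\beta>-1$.

We now truncate $U$ and $\Psi$ at a high order, keeping the same names, and put $V:=U\Psi$.
The orders of the poles of $\Psi$ and $\Psi^{-1}$ do not depend on the order of truncation, once that is large.
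Hence there is $m_0$ such that, for all large $\tau$,
\begin{equation}\label{eq:V}
\|V\|_{E\to D}+\|\Psi^{-1}\|\le C\tau^{m_0},\qquad\|\mathcal R\|_{E\to H}\le C\tau^{-m_0-2},
\end{equation}
where $\mathcal R:=\partial_\tau V+VB-\tilde LV$.
The second bound follows from \eqref{eq:Lexp}, \eqref{eq:bundle} and \eqref{eq:normal} by choosing the order of truncation large enough.
These choices are independent of $a$.

\emph{Step 3: The finite-dimensional equation.}
We claim that for large $a'$ and $\tau_1$, the equation $\partial_\tau\xi=B\xi+G$ has a solution, linear in $G$, with
\begin{equation}\label{eq:ode}
|\xi(\tau)|\le C\tau^{1/2-a'}\|\tau^{a'}G\|_{L^2(\tau_1,\infty)},
\end{equation}
where $C$ does not depend on $\tau_1$.
On each block, the propagator from $\tau'$ to $\tau$ is $\exp(\int_{\tau'}^\tau q)\,(\tau/\tau')^{C_1}$.
Either $\re q\ge0$ for all large $\tau$, or $\tau\re q\to-\infty$.

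In the first case we integrate from $\infty$, and the propagator has norm at most $(\tau'/\tau)^{\|C_1\|}$ for $\tau'\ge\tau$.
In the second case we integrate from $\tau_1$, and it has norm at most $(\tau'/\tau)^{a'}$ for $\tau_1\le\tau'\le\tau$, if $\tau_1$ is large.
In both cases the Cauchy--Schwarz inequality gives \eqref{eq:ode}, provided that $a'>\|C_1\|+1$.

\emph{Step 4: The full equation.}
The operator $\Pi:=1-UP$ maps $H$ into $\ker P$, and it differs from $1-P$ by $O(\eta)$.
We solve successively
\[
\partial_\tau Y=\Pi(\tilde LY+F),\quad Y(\tau_1)=0,\qquad\text{and}\qquad\partial_\tau\xi=B\xi+\Psi^{-1}P(\tilde LY+F).
\]
On $D\cap\ker P$, the operator $\Pi\tilde L+a\tau^{-1}$ differs from $L_0$ by $o(1)$ as $\tau\to\infty$, as a map from $D$ to $H$.
Maximal regularity, applied to $\tau^aY$, thus gives a solution $Y\in\ker P$ with $\|\tau^aY\|_{L^2(D)}\le C\|\tau^aF\|_{L^2(H)}$.
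Then \eqref{eq:ode} with $a'=a-m_0$ gives $|\xi|\le C\tau^{m_0+1/2-a}\|\tau^aF\|_{L^2(H)}$.

The function $W:=V\xi+Y$ satisfies the asserted estimate with $m_1=2m_0+2$.
Since $UP+\Pi=1$, it solves
\[
\partial_\tau W-\tilde LW=F+\mathcal R\xi .
\]
By \eqref{eq:V}, we have $\|\tau^a\mathcal R\xi\|_{L^2(H)}\le C\tau_1^{-1}\|\tau^aF\|_{L^2(H)}$, with $C$ independent of $\tau_1$.
For large $\tau_1$, a Neumann series removes this error.
\end{proof}

\subsection{The outer problem}

The coefficients of $\cP_\Gamma$ are smooth up to $t=0$.
We need solutions that vanish to high order at the two points where $d=0$.

\begin{lemma}\label{lem:outer}
Let $N\ge2$ be an integer, and let $t_1<0$ be sufficiently close to $0$.
There is a linear map $f\mapsto w$ such that $\cP_\Gamma w=f$ for $t_1<t<0$ and $|w|\le Cd^{N-1}\|f\|_N$.
Here the norm is taken over $(t_1,0)$, and $C$ may depend on $N$ and $t_1$.
\end{lemma}

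\begin{proof}
Suppose that a solution of $\cP_\Gamma w=0$ satisfies $\partial_p^lw=0$ for all $l<i$ at one of the points $(0,0)$, $(1,0)$.
By the equation, $\partial_p^l\partial_t^{l'}w$ vanishes there whenever $l+4l'<i$, and so $w=O(d^i)$ nearby.
In particular, the homogeneous solutions $h_{i,p_0}$ of Lemma~\ref{lem:jets}, where $0\le i\le N-2$ and $p_0\in\{0,1\}$, satisfy $|h_{i,p_0}|\le Cd^i$.

Let $\|f\|_N=1$, and let $f_j$ be the restriction of $f$ to $\{2^{-j-1}<d\le2^{-j}\}$.
Let $w_j$ solve $\cP_\Gamma w_j=f_j$ with $w_j(t_1)=0$.
By the $L^6$ theory, $|w_j|\le C2^{-jN}$.
On $\{d<2^{-j-1}\}$, the function $w_j$ solves the homogeneous equation.
Rescaled interior estimates therefore give $|\partial_p^iw_j(p_0,0)|\le C2^{-jN}2^{ji}$.
Put
\[
\tilde w_j:=w_j-\sum_{p_0\in\{0,1\}}\sum_{i\le N-2}\partial_p^iw_j(p_0,0)\,h_{i,p_0} .
\]
Then $|\tilde w_j|\le C2^{-jN}\sum_{i\le N-2}(2^jd)^i$.
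On $\{d\ge2^{-j-2}\}$, this is at most $C2^{-j}d^{N-1}$.

On $\{d<2^{-j-1}\}$, the function $\tilde w_j$ is a homogeneous solution of size $O(2^{-jN})$, and it vanishes to order $N-1$ at both points.
Rescaled interior estimates and Taylor's formula give $|\tilde w_j|\le C2^{-jN}(2^jd)^{N-1}=C2^{-j}d^{N-1}$ on $\{d<2^{-j-2}\}$ as well.
Hence $w=\sum_j\tilde w_j$ has the required properties.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
In this proof, $M$ denotes exponents that are independent of $N$ and may grow from line to line.
In the tip zone $r$, $\tau$ and $|t|$ are comparable to fixed powers of $d=\eta^2$.
So a passage between the variables $(s,t)$ and $(z,\tau)$, or a summation over unit cylinders in $(z,\tau)$, only changes $M$.

Given $N$, we fix $t_1$ close enough to $0$ for Lemmas~\ref{lem:inner} and~\ref{lem:outer}, with $\tau_1=\tau(t_1)$ and with $a$ as in Step~2 below.
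Let $t_0\in(t_1/2,0)$ and $\|f\|_N=1$.
All constants below are independent of $t_0$.

\emph{Step 1: The outer part.}
For $\pm z\ge1$, we identify the point $z$ of the tip zone with the point $(X,u_\pm(X,t))$ of $\Gamma(t)$.
Outside the tip zone, $\hg(t)$ is already a part of $\Gamma(t)$.
We transfer $f$ to $\Gamma$ in this way, discarding its values on $\{|z|<2\}$.
We extend the result by zero to the rest of $\Gamma$ and to $t_1<t<t_0$.
Let $w^{\rm out}$ be the solution given by Lemma~\ref{lem:outer}.
Applying \eqref{eq:interior} on cylinders of radius comparable to $d$, we find $\nn{w^{\rm out}}_{N-M}\le C$ on $\Gamma$ for $t_0<t<0$.

Let $\psi=1-\zeta(z)$ in the tip zone, and $\psi=1$ on the rest of $\hg$.
We regard $\psi w^{\rm out}$ as a function on $\hg$, and put
\[
f^{\rm in}:=f-\cP_{\hg}(\psi w^{\rm out}).
\]
This function vanishes except where $|z|\le2\eta^{-1/2}$.
For $|z|\ge2$, it equals $(\cP_\Gamma-\cP_{\hg})w^{\rm out}$.
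By ($\Phi$2), the operator $r^4(\cP_\Gamma-\cP_{\hg})$ is there a differential operator in $z$ of order at most four, with coefficients $O(e^{-|z|/5})$.
Let $F:=\omega r^4f^{\rm in}$, extended by zero to all $z\in\R$ and to $t<t_0$.
Then, on the translates of $Q_2$ in the $(z,\tau)$-plane,
\begin{equation}\label{eq:F}
\|F\|_{L^6((z,\tau)+Q_2)}\le Ce^{-|z|/5}\eta^{2(N-M)} .
\end{equation}

\emph{Step 2: The inner part.}
Define $a$ by $(k-1)(a+1)=2(N-M)$, with $M$ as in \eqref{eq:F}.
Then $\|\tau^aF\|_{L^2(H)}\le C$, because $1/5>1/8$.
Let $W$ be given by Lemma~\ref{lem:inner}.
For $t>t_0$, that lemma and \eqref{eq:F} show that
\begin{equation}\label{eq:W}
\|W\|_{L^2((z,\tau)+Q_2)}+\|F\|_{L^6((z,\tau)+Q_2)}\le Ce^{-|z|/8}\eta^{2(N-M)} .
\end{equation}
By \eqref{eq:interior}, the same bound holds for the derivatives of $W$, in the norms on the left-hand side of \eqref{eq:interior}.
Hence
\[
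\mathcal G_0f:=\psi w^{\rm out}+\zeta_\eta W
\]
satisfies $\nn{\mathcal G_0f}_{N-M}\le C$.

\emph{Step 3: The remaining error.}
Since $\tilde L=L$ on the support of $\zeta_\eta$, we have
\[
\cP_{\hg}\,\mathcal G_0f-f=-(1-\zeta_\eta)f^{\rm in}+(\omega r^4)^{-1}[\partial_\tau-L,\zeta_\eta]W .
\]
The right-hand side is supported in $\{\eta^{-1/2}\le|z|\le2\eta^{-1/2}\}$.
There the exponential factors in \eqref{eq:F} and \eqref{eq:W} are smaller than every power of $\eta$.
So its $\|\cdot\|_N$ norm is at most $C\eta(t_0)$.
For $t_0$ close to $0$, the map $\cP_{\hg}\mathcal G_0$ is therefore invertible, with inverse of norm at most $2$.
We take $\mathcal G=\mathcal G_0(\cP_{\hg}\mathcal G_0)^{-1}$.
\end{proof}

\section{Type II singularities}\label{section:6}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We denote the normal and the curvature of $\hg$ by $\hat\nu$ and $\hat\kappa$.

\emph{Step 1: An exact solution.}
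Write
\[
\cE(\hg+w\hat\nu)=\cE(\hg)+\cP_{\hg}w+\mathcal Q(w).
\]
The left-hand side is a smooth function of $w,\dots,\partial_s^3w$, and it is affine in $(\partial_s^4w,D_tw)$.
It depends on $\hg$ only through $\hat\kappa$, the normal velocity, and finitely many of their arclength derivatives.
These are bounded by fixed negative powers of $d$.
Hence there are $M_1,c>0$ such that
\[
|\mathcal Q(w)-\mathcal Q(\tilde w)|\le Cd^{-M_1}\Big((|w|_3+|\tilde w|_3)|w-\tilde w|_4+(|w|_4+|\tilde w|_4)|w-\tilde w|_3\Big)
\]
whenever $|w|_3,|\tilde w|_3\le cd^{M_1}$.
Under this condition $\hg+w\hat\nu$ is also immersed.

Fix a large integer $N\ge2M+M_1+k+1$, with $M$ as in Proposition~\ref{prop:linear}.
For $f,\tilde f$ of small norm we obtain
\[
\|\mathcal Q(\mathcal Gf)-\mathcal Q(\mathcal G\tilde f)\|_N\le C\big(\|f\|_N+\|\tilde f\|_N\big)\|f-\tilde f\|_N,
\]
with $C$ independent of $t_0$.
By Proposition~\ref{prop:approx}, the number $\delta_0:=\|\cE(\hg)\|_N$ tends to zero as $t_0\uparrow0$.
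For $t_0$ close to $0$, the map $f\mapsto-\cE(\hg)-\mathcal Q(\mathcal Gf)$ is therefore a contraction of the ball $\{\|f\|_N\le2\delta_0\}$.

Let $f$ be its fixed point and $w=\mathcal Gf$.
Then $\gamma:=\hg+w\hat\nu$ solves \eqref{CDF} for $t_0<t<0$, and
\begin{equation}\label{eq:w}
|w|_3\le C\delta_0\,d^{N-M}\le C\delta_0\,d^{k+1}.
\end{equation}
By parabolic regularity, $\gamma$ is smooth for $t_0<t<0$.
We restrict it to $[t_0/2,0)$, which becomes $[0,T)$ after a translation of time.

\emph{Step 2: The rate and the blow-up limit.}
By ($\Phi$1) and ($\Phi$2), in the tip zone we have
\[
\hat\kappa=r^{-1}\big(\kappa_*(z)+O(\eta e^{-|z|/5})\big)+O(1),
\]
while $\hat\kappa=O(1)$ elsewhere.
Since $d^{k+1}=r^2$ in the tip zone, \eqref{eq:w} gives $\kappa=\hat\kappa+O(1)$.
It also shows that the ratio of the length elements of $\gamma$ and $\hg$ tends to $1$ in the tip zone.
Hence $\int|\kappa|\,ds$ is bounded, and
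\[
r\max|\kappa|\to\max|\kappa_*|,\qquad r\int\kappa^2ds\to\int_\R\kappa_*^2\,dz .
\]
By \eqref{eq:scales},
\[
r=\Big(\frac{3k+5}2\,|t|\Big)^{\beta_k}(1+o(1)).
\]
This proves (i), because $\beta_k>1/4$ contradicts \eqref{eq:typeI}.

Let $p(t)$ be the point $z=0$ of $\hg(t)$.
By ($\Phi$1) and \eqref{eq:w}, the curves $r^{-1}(\gamma-p(t))$ converge to $\gamma_*$ in $C^3_{\rm loc}$.
Interior estimates in the variables $(z,\tau)$ improve this to smooth convergence, which proves (ii).

\emph{Step 3: The final shape.}
On each compact subset of the parameter interval $(0,1)$ we have $\hg=\Gamma$, and $w$ is smooth up to $t=0$ by interior estimates.
Thus $\gamma(t)$ converges there smoothly to $\tilde\sigma:=(\Gamma+w\hat\nu)|_{t=0}$.
The part of $\gamma(t)$ on which $d\le\rho$ has length $O(\rho)$.
This gives the Hausdorff convergence and the convergence of the length.

By \eqref{eq:w}, the arc $\tilde\sigma$ is $C^3$ up to its endpoints, and its ends are graphs of functions $f_\pm+O(x^{k+1})$.
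Its $C^3$ distance from $\Gamma(\cdot,0)|_{[0,1]}$ is $O(\delta_0)$.
We obtain (iii) by choosing first $\Gamma$ close to $\sigma$, and then $t_0$ close to $0$.
\end{proof}

\begin{remark}
Suppose that $\sigma$ is a counterclockwise Jordan curve with an outward cusp.
Then $b<0$, and the tangent turns through $\pi$ along $\sigma$.
The tangent of $\gamma_*$ turns through $-\pi$, and the normalization \eqref{eq:b} requires a reflection exactly when $k$ is odd.
So the solution has rotation number $1$ for odd $k$, and $0$ for even $k$.
In particular, Type II singularities occur in the regular homotopy class of the round circle.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:sym}]
Let $i=i_{n,m}$ and $S=R_{2\pi i/m}$.
Start from the counterclockwise arc of the unit circle with central angle $2\pi i/m$.
Modify it in small neighborhoods of its endpoints, adding little length, so as to obtain an arc $\sigma$ with $\sigma(1)=S\sigma(0)$ such that the initial part of $\sigma$ and the final part of $S^{-1}\sigma$ form a cusp of order $k$.

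We carry out Sections~\ref{section:4} and~\ref{section:5} and the preceding proof with one change: $u_-$ now describes $S^{-1}\Gamma$ near the parameter value $1$.
The tip zone is then attached to $\Gamma$ at one end and to $S^{-1}\Gamma$ at the other.
The rotated copies of the resulting arc close up to a curve with $\hg(x+1/m)=S\hg(x)$.
The construction of the tip only involves the two local graphs.
The remaining arguments concern scalar functions on one period, and $\cE$, $\cP$ and the norms are invariant under rotations.
Hence the proofs apply without further change.
They give a solution with $\gamma(x+1/m,t)=S\gamma(x,t)$ that satisfies (i) and (ii).

By this symmetry, its rotation number is congruent to $i$, and thus to $n$, modulo $m$.
Inserting a small loop into $\sigma$ changes it by $\pm m$, so we can make it equal to $n$.
If all modifications and $|t_0|$ are small, then the length and the area of the initial curve are close to those of the $i$-times covered unit circle.
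This gives $I(\gamma_0)<i+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
Let $\Theta=\sup_t\int|\kappa|\,ds$.
We have $\min|\kappa|\le\Theta/\mathcal L$, and hence
\[
\max|\kappa|^{3/2}\le\Big(\frac\Theta{\mathcal L}\Big)^{3/2}+\frac32\int|\kappa|^{1/2}|\partial_s\kappa|\,ds\le\Big(\frac\Theta{\mathcal L}\Big)^{3/2}+\frac32\Theta^{1/2}\|\partial_s\kappa\|_{L^2}.
\]
Now square this inequality and integrate in time, using $\mathcal L^2\ge4\pi|\mathcal A|>0$ and $\frac d{dt}\mathcal L=-\|\partial_s\kappa\|_{L^2}^2$.
\end{proof}

\appendix

\section{Prescribing jets at the final time}\label{section:A}

A parabolic equation cannot in general be solved backwards in time, but finitely many derivatives of the final state can be prescribed.
We record the two instances used above.

\begin{lemma}\label{lem:outer-sol}
Let $\sigma$ be as in Definition~\ref{def:cusp}, and let $\varepsilon>0$.
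There are $\delta>0$ and a smooth solution $\Gamma:(\R/2\Z)\times[-\delta,0]\to\R^2$ of \eqref{CDF} such that $\Gamma(0,0)=\Gamma(1,0)=0$ and $\|\Gamma(\cdot,0)-\sigma\|_{C^3([0,1])}<\varepsilon$.
Moreover, near the parameter values $0$ and $1$, it consists of graphs $u_\pm(x,t)$ with $u_\pm(x,0)=f_\pm(x)+O(x^{k+1})$.
\end{lemma}

\begin{proof}
Extend $\sigma$ to a smooth immersion of $\R/2\Z$.
Near $0$ and $1$, it is given by graphs that extend $f_\pm$.
For small $c\in\R^{2k+2}$, add to these graphs cut-off polynomials of degree at most $k$, so that their $k$-jets at $x=0$ change by $c$.
Let the resulting curve flow for a short time $\delta$.
Let $\mathcal J(c,\delta)$ be the difference between the $k$-jets at $x=0$ of the evolved graphs and those of $f_\pm$.

The map $\mathcal J$ is continuous, and $\mathcal J(c,0)=c$.
By Brouwer's theorem, there are $c(\delta)\to0$ as $\delta\downarrow0$ with $\mathcal J(c(\delta),\delta)=0$.
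The corresponding curves at time $\delta$ converge smoothly to the extension of $\sigma$.
It remains to take $\delta$ small, to translate time, and to reparametrize by a diffeomorphism close to the identity.
\end{proof}

\begin{lemma}\label{lem:jets}
Let $N\ge2$, and let $t_1<0$ be sufficiently close to $0$.
For $0\le i\le N-2$ and $p_0\in\{0,1\}$ there is a smooth solution $h_{i,p_0}$ of $\cP_\Gamma h=0$ on $[t_1,0]$ such that
\[
\partial_p^lh_{i,p_0}(p_1,0)=\delta_{il}\,\delta_{p_0p_1}\qquad(0\le l\le N-2,\ p_1\in\{0,1\}).
\]
\end{lemma}

\begin{proof}
Fix smooth functions on $\R/2\Z$ with these jets, and use them as initial values at time $t_1$.
As $t_1\uparrow0$, the matrix of the jets of the solutions at time $0$ tends to the identity.
It is thus invertible for small $|t_1|$, and suitable linear combinations give the claim.
\end{proof}

\end{document}
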